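\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newenvironment{num}{\begin{enumerate}
  \renewcommand{\labelenumi}{\textup{(\alph{enumi})}}}{\end{enumerate}}
\newenvironment{conds}{\begin{enumerate}
  \renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}{\end{enumerate}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Rigidity of root systems by averaging]
{On rigidity of root systems of Coxeter groups:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dyer's theorem that the real or abstract root bases
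of an irreducible Coxeter system of arbitrary rank are locally conjugate up to
sign, apart from an exception in infinite type $A$. The main step applies the
Perron--Frobenius theorem to a sum of simple reflections. The finite rank
conjugacy theorem of H\'ee and Howlett--Rowley--Taylor is obtained along the way.
\end{abstract}

\maketitle

\section*{Introduction}

A finite reflection group permutes the root bases of its root system
transitively. For an infinite irreducible Coxeter system of finite rank there
are exactly two orbits, interchanged by $-1$. In the crystallographic setting
this is proved in \cite[Proposition 5.9]{Kac} and \cite{MP}. In general it is due
to H\'ee \cite{Hee} and, independently, to Howlett, Rowley and Taylor
\cite{HRT}; see also \cite[(1.6)]{CM}. Dyer \cite{Dy} showed that root bases can
be recognized from betweenness of roots, and determined what remains of
conjugacy in infinite rank. The purpose of this paper is to derive his theorem
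directly from textbook facts.

We need some definitions to state it. Let $(W,S)$ be a Coxeter system, acting
in its standard reflection representation $V$ with invariant form $(\ ,\ )$.
Let $\Pi\subseteq\Phi_+\subseteq\Phi$ be the simple roots, positive roots and
roots. Thus $\Pi$ is a basis of $V$, every root $\alpha$ has $(\alpha,\alpha)=1$,
and $s_\alpha(v)=v-2(v,\alpha)\alpha$. For a set $\Delta$ of unit vectors, let
$W_\Delta$ be the group generated by the $s_\alpha$ with $\alpha\in\Delta$. We say
that $\Delta$ satisfies the \emph{angle condition} if
\[
(\alpha,\beta)\in\set{-\cos(\pi/m)\mid m=2,3,\dots}\cup(-\infty,-1]
\qquad\text{for all $\alpha\neq\beta$ in $\Delta$.}
\]
A \emph{root basis} of $\Phi$ is a subset $\Delta$ which satisfies the angle
condition, has $W_\Delta\Delta=\Phi$, and is positively independent (no
non-trivial non-negative combination of its elements vanishes).

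A set of roots is \emph{closed} if, together with $\alpha$ and $\beta$, it contains
every root $a\alpha+b\beta$ with $a,b\geq0$. Suppose that $\Psi_+\subseteq\Phi$
contains exactly one root of each pair $\pm\alpha$. Its \emph{simple roots} are the
$\alpha\in\Psi_+$ for which $\Psi_+\setminus\set\alpha$ is stable under $s_\alpha$.
One calls $\Psi_+$ an \emph{abstract positive system} if it is closed and the
reflections in its simple roots generate $W$. Finally, $A_\infty$ and
$A_{\infty,\infty}$ denote the one-sided and the two-sided infinite path, regarded
as Coxeter graphs with all labels equal to $3$.

\begin{maintheorem}[{Dyer \cite[Theorem 1]{Dy}}]\label{main}
Suppose that $(W,S)$ is irreducible, of any rank. Let $\Psi_+$ be an abstract
positive system of $\Phi$ with set of simple roots $\Pi'$, and put
$S'=\set{s_\alpha\mid\alpha\in\Pi'}$. Then $(W,S')$ is a Coxeter system, and the
following hold.
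\begin{num}
\item The finite rank parabolic subgroups of $(W,S)$ and of $(W,S')$ coincide.
\item Either $(W,S)\cong(W,S')$, or the types of these two systems are $A_\infty$
and $A_{\infty,\infty}$ in some order.
\item If $(W,S)\cong(W,S')$, then $\Psi_+=\epsilon\sigma(\Phi_+)$ and
$\Pi'=\epsilon\sigma(\Pi)$ for a sign $\epsilon$ and a permutation $\sigma$ of
$\Phi$ with the following property: whenever $W'\subseteq W$ is generated by
finitely many reflections, $\sigma$ agrees with some element of $W$ on
$\set{\alpha\in\Phi\mid s_\alpha\in W'}$.
\item If $S$ is finite, any $\sigma$ as in \textup{(c)} belongs to $W$. The pair
$(\sigma,\epsilon)$ is then unique, subject to the normalization $\epsilon=1$ when
$W$ is finite.
\item The root bases of $\Phi$ are precisely the sets of simple roots of its
abstract positive systems.
\end{num}
\end{maintheorem}

The proof in \cite{Dy} quotes the finite rank theorem from \cite{HRT}. It
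transports that theorem using the theory of reflection subgroups, and passes to
infinite rank using results of Deodhar and Brink--Howlett \cite{Deo,BH} on
conjugacy of parabolic subgroups. We use none of these. Our inputs are the
basic facts on positive roots and length listed in \ref{facts}, the
Perron--Frobenius theorem and, in one case of infinite rank, the list of finite
Coxeter graphs.

As in \cite{Kac}, the central point is that in finite rank two positive systems
agree, up to one overall sign, on all but finitely many roots. Kac's method for
this, which is also followed in \cite[\S3]{CRRRV}, studies the imaginary cone and
the limit rays of roots. Here we consider instead the operator
\[
M=2\,\Id+\sum_{\alpha\in\Pi}s_\alpha .
\]
Its matrix is non-negative, so a high power of $M$ moves all positive roots close
to a single ray. That power is also a finite sum of elements of $W$, and each of
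these changes the sign of only finitely many roots. These two observations
prove the assertion (Lemma \ref{average}), with no distinction between finite,
affine and indefinite types.

The Perron--Frobenius eigenvector of the Gram matrix is a classical tool in this
subject (see \cite{Vin} and \cite[2.6]{Hum}), but we do not know of an earlier use
of the powers of $M$ for conjugacy of root bases. The result closest in spirit is
the uniqueness theorem for invariant cones in \cite[Theorem 7.6]{DyIm}, which is
proved there by means of limit roots.

Section \ref{sec:bases} identifies abstract root bases with real ones. Section
\ref{sec:local} contains the averaging argument, and shows that each finite part
of one root basis is conjugate up to sign into any other. Section
\ref{sec:global} assembles these local conjugations and completes the proof of
Theorem \ref{main}. The body of \cite{Dy} also treats non-standard reflection
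representations. We do not reprove all of that material, but Appendix \ref{app}
shows that averaging gives the finite rank conjugacy theorem for them too.

\section{Real and abstract root bases}\label{sec:bases}

\subsection{}\label{facts}
Let $\Gamma$ be a set of unit vectors in a real vector space $U$ with a symmetric
bilinear form. Write $\R\Gamma$ for its span and $\cone\Gamma$ for the set of its
non-negative combinations. Since $wv-v\in\R\Gamma$ for all $w\in W_\Gamma$ and
$v\in U$, any unit vector $\gamma$ satisfies
\begin{equation}\label{span}
s_\gamma\in W_\Gamma\ \Longrightarrow\ \gamma\in\R\Gamma .
\end{equation}

Assume now that $\Gamma$ is a basis of $U$ satisfying the angle condition. Regard
$\Gamma$ as a graph in which non-orthogonal vertices $\alpha\neq\beta$ are joined,
with label $m$ if $(\alpha,\beta)=-\cos(\pi/m)$ and label $\infty$ if
$(\alpha,\beta)\leq-1$. Call the elements of $W_\Gamma\Gamma$ roots, those in
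$\cone\Gamma$ positive, and those in $-\cone\Gamma$ negative. Then
$(W_\Gamma,\set{s_\alpha\mid\alpha\in\Gamma})$ is a Coxeter system with graph
$\Gamma$. Writing $l$ for its length function, one has:
\begin{conds}
\item every root is positive or negative;
\item for $w\in W_\Gamma$ and $\alpha\in\Gamma$, the root $w\alpha$ is negative iff
$l(ws_\alpha)<l(w)$;
\item $w$ sends exactly $l(w)$ positive roots to negative ones; in particular,
for $\alpha\in\Gamma$, $s_\alpha$ permutes the positive roots other than $\alpha$.
\end{conds}
See \cite[5.3--5.6]{Hum}, and \cite[Chapter 4]{BB} for the version allowing inner
products less than $-1$. These statements do not require $\Gamma$ to be finite,
because any given root or group element involves only a finite part of it.

\begin{lemma}\label{closure}
In the situation of \textup{\ref{facts}}, a closed set of roots which contains
$\Gamma$ contains every positive root.
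\end{lemma}

\begin{proof}
This is standard (cf.\ \cite[4.6]{BB}). Let $\gamma\notin\Gamma$ be a positive root;
we use induction on $l(s_\gamma)$. As $(\gamma,\gamma)=1$, there is
$\alpha\in\Gamma$ with $c:=2(\gamma,\alpha)>0$. The roots
$s_\gamma\alpha=\alpha-c\gamma$ and $s_\alpha s_\gamma\alpha$ both have a negative
coordinate at some element of $\Gamma\setminus\set\alpha$, so
\[
l(s_\alpha s_\gamma s_\alpha)<l(s_\alpha s_\gamma)=l(s_\gamma s_\alpha)<l(s_\gamma).
\]
By induction the set contains the positive root $s_\alpha\gamma$, and hence it
contains $\gamma=s_\alpha\gamma+c\alpha$.
\end{proof}

We return to $\Phi\subseteq V$, and put $\Phi_+(X):=\Phi\cap\cone X$ for
$X\subseteq\Phi$. The next proof uses the familiar device of lifting roots to a
linearly independent set; see \cite[1.4]{DyIm} and the references there.

\begin{lemma}\label{lift}
Let $\Delta\subseteq\Psi\subseteq\Phi$. Assume that $\Delta$ satisfies the angle
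condition, $W_\Delta\Delta=\Phi$, $\Psi$ is closed and $\Psi\cap-\Psi=\emptyset$.
Then $\Delta$ is a basis of $V$ and $\Psi=\Phi_+(\Delta)$.
\end{lemma}

\begin{proof}
Take a vector space $U$ with a basis $\Gamma$ and a linear map $p\colon U\to V$
which maps $\Gamma$ bijectively to $\Delta$. Pull the form back to $U$, so that
\ref{facts} applies to $\Gamma$. We have $ps_x=s_{p(x)}p$ for all unit vectors
$x\in U$. Hence $p$ maps $W_\Gamma\Gamma$ onto $\Phi$. In particular $p$ is
surjective, and it induces a homomorphism $\theta\colon W_\Gamma\to W$ with
$pw=\theta(w)p$ and $\theta(s_x)=s_{p(x)}$ for $x\in W_\Gamma\Gamma$.

The roots of $U$ lying in $p^{-1}(\Psi)$ form a closed set containing $\Gamma$. By
\ref{closure}, $p$ maps the positive roots into $\Psi$, and therefore the negative
roots into the disjoint set $-\Psi$. So $\Psi$ is exactly the image of the positive
roots. Moreover, an element of $\ker\theta$ makes no positive root negative, and so
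$\theta$ is injective by \ref{facts}(iii).

Choose $X\subseteq W_\Gamma\Gamma$ which $p$ maps bijectively to $\Pi$. Then
$\theta(W_X)=W$, whence $W_X=W_\Gamma$, and $X$ spans $U$ by \eqref{span}. As $\Pi$
is a basis of $V$, $p$ is an isomorphism. Both assertions follow.
\end{proof}

\begin{proposition}\label{compare}
\begin{num}
\item A root basis $\Delta$ of $\Phi$ is a basis of $V$ with $W_\Delta=W$, and it is
the set of simple roots of the abstract positive system $\Phi_+(\Delta)$.
\item The set $\Delta$ of simple roots of an abstract positive system $\Psi_+$ is a
root basis, and $\Psi_+=\Phi_+(\Delta)$.
\end{num}
\end{proposition}

\begin{proof}
For (a), the set $\Phi_+(\Delta)$ is closed, and it is disjoint from its negative by
positive independence. By \ref{lift}, $\Delta$ is a basis of $V$, so \ref{facts}
applies to it. Since $W_\Delta\Delta=\Phi$, the group $W_\Delta$ contains all
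reflections of $W$, and equals $W$. By \ref{facts}(iii), a root
$\gamma\in\Phi_+(\Delta)$ is simple iff $s_\gamma$ has length $1$ with respect to
$\Delta$, that is, iff $\gamma\in\Delta$.

For (b), it suffices by \ref{lift} to check that $W_\Delta\Delta=\Phi$ and that the
angle condition holds. Given $\gamma\in\Psi_+$, write $s_\gamma$ as a product of
reflections $s_\delta$ with $\delta\in\Delta$, and apply the factors to $\gamma$ one
at a time. The final result is $-\gamma$, so some factor $s_\delta$ moves the
current root out of $\Psi_+$. That root must be $\delta$. Hence
$\pm\gamma\in W_\Delta\Delta$.

Now let $\alpha\neq\beta$ be in $\Delta$; they are linearly independent. We claim
that
\begin{equation}\label{gap}
a\alpha-b\beta\notin\Phi\qquad\text{for all $a,b>0$.}
\end{equation}
Otherwise, exchanging $\alpha$ and $\beta$ if necessary, there is such a root
$\gamma=a\alpha-b\beta$ in $\Psi_+$. Then $s_\alpha\gamma,s_\alpha\beta\in\Psi_+$ and
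$-a\alpha=s_\alpha\gamma+bs_\alpha\beta$. As $\Psi_+$ is closed, this gives the
contradiction $-\alpha\in\Psi_+$.

Applying \eqref{gap} to the root $s_\beta\alpha$ shows that $(\alpha,\beta)\leq0$. If
$(\alpha,\beta)>-1$, write $(\alpha,\beta)=-\cos t$ with $0<t\leq\pi/2$. The plane
$\R\alpha+\R\beta$ is then Euclidean, and we place $\alpha$ and $-\beta$ at angles
$0$ and $t$ in it. Repeated reflection produces roots at all angles in
$\Z t+\Z\pi$. By \eqref{gap}, none of these angles lies in $(0,t)$. So $t$ generates
the group $\Z t+\Z\pi$, and $t=\pi/m$ for an integer $m\geq2$.
\end{proof}

\section{Local conjugacy of root bases}\label{sec:local}

\subsection{}\label{perron}
In Sections \ref{sec:local} and \ref{sec:global}, $(W,S)$ is irreducible, and $G$
denotes the group $\set{\pm w\mid w\in W}$ of isometries of $V$. Every root basis
$\Gamma$ is connected. Indeed, if $\Gamma$ is the union of orthogonal subsets
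$\Gamma_1$ and $\Gamma_2$, each root lies in $\R\Gamma_1$ or $\R\Gamma_2$. The
connected spanning set $\Pi$ then lies in one of these subspaces, and the other is
zero.

Let $J$ be a non-empty finite connected subset of a root basis, and define
\[
M:=2\,\Id+\sum_{\alpha\in J}s_\alpha\colon\ \R J\to\R J .
\]
In the basis $J$, the matrix of $M$ is $(|J|+2)\Id-2A$, where $A$ is the Gram matrix
of $J$. Its diagonal entries equal $|J|$, and its other entries are the numbers
$-2(\alpha,\beta)\geq0$. As $J$ is connected, some power of this matrix has all
entries positive. By the Perron--Frobenius theorem \cite[8.4--8.5]{HJ}, the largest
eigenvalue $\lambda$ of $M$ is positive, it has an eigenvector
$\rho_J=\sum_{\alpha\in J}r_\alpha\alpha$ with all $r_\alpha>0$, and
\begin{equation}\label{limit}
\lim_{k\to\infty}\lambda^{-k}M^k\alpha\in\R_{>0}\,\rho_J
\qquad\text{for all $\alpha\in J$.}
\end{equation}
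The smallest eigenvalue of $A$ is $\mu=(|J|+2-\lambda)/2$, and
\begin{equation}\label{eigen}
(\rho_J,\alpha)=\mu r_\alpha\qquad\text{for all $\alpha\in J$.}
\end{equation}

The following lemma is the heart of the proof.

\begin{lemma}\label{average}
Let $J$ be as in \textup{\ref{perron}} and let $\Delta$ be any root basis. Then
$\Phi_+(J)\setminus\epsilon\Phi_+(\Delta)$ is finite for some sign $\epsilon$.
\end{lemma}

\begin{proof}
Choose a coordinate function $f$ of the basis $\Delta$ and a sign $\epsilon$ with
$\epsilon f(\rho_J)>0$. By \eqref{limit}, there is $k$ such that
$\epsilon f(M^k\gamma)>0$ for all $\gamma\in J$, and hence for all
$\gamma\in\Phi_+(J)$. Expand $M^k=w_1+\dots+w_N$ as a sum of elements of $W_J$, with
repetitions allowed. For each $\gamma\in\Phi_+(J)$ there is an $i$ with
$\epsilon f(w_i\gamma)>0$, and then $w_i\gamma\in\epsilon\Phi_+(\Delta)$. So if
$\gamma\notin\epsilon\Phi_+(\Delta)$, one of $w_1,\dots,w_N$ changes the sign of
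$\gamma$ with respect to $\Delta$. By \ref{facts}(iii), there are only finitely many
such roots.
\end{proof}

\begin{theorem}\label{local}
Let $\Gamma$ and $\Delta$ be root bases of $\Phi$. For each finite
$K\subseteq\Delta$ there is $g\in G$ with $gK\subseteq\Gamma$. In particular, if $S$
is finite, then $g\Delta=\Gamma$ for some $g\in G$.
\end{theorem}

\begin{proof}
Choose a finite connected $J\subseteq\Gamma$ with $K\subseteq\R J$. Take
$g\in\pm W_J$ for which the cardinality of $\Phi_+(J)\setminus g\Phi_+(\Delta)$ is
least; it is finite by \ref{average}. For $\alpha\in J$, the reflection $s_\alpha$
permutes $\Phi_+(J)\setminus\set\alpha$ and exchanges $\alpha$ with $-\alpha$. So if
$\alpha\notin g\Phi_+(\Delta)$, replacing $g$ by $s_\alpha g$ would lower the
cardinality by one. Hence $J\subseteq\cone(g\Delta)$.

Let $\delta\in K$. The root $g\delta$ lies in $\R J$, and not in
$-\cone J\subseteq-\cone(g\Delta)$. It is therefore a non-negative combination of
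elements of $J$. These have non-negative coordinates in the basis $g\Delta$, so any
one of them which occurs in the combination is a positive multiple of $g\delta$.
Since roots are unit vectors, $g\delta\in J$.

If $S$ is finite, take $K=\Delta$, and note that $g\Delta$ and $\Gamma$ are both
bases of $V$.
\end{proof}

\section{Conjugacy in arbitrary rank}\label{sec:global}

\subsection{}\label{large}
Call a subset $K$ of a root basis \emph{large} if it is finite and connected and the
form is not positive definite on $\R K$. On large subsets, the conjugations given by
\ref{local} are unique. This also follows from \cite{Deo,BH} (compare
\cite[Lemma 1.23]{Dy}). The direct proof below adapts the usual computation of the
stabilizer of a point of the fundamental chamber.

\begin{lemma}\label{rigid}
Let $K$ be a large subset of a root basis $\Gamma$. If $g\in G$ and
$gK\subseteq\Gamma$, then $g$ fixes $K$ pointwise.
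\end{lemma}

\begin{proof}
Signs of roots and lengths refer to $\Gamma$. Put $\rho=\rho_K$. We have
$(\rho,\alpha)\leq0$ for $\alpha\in K$, because $\mu\leq0$ in \eqref{eigen}. The same
holds for $\alpha\in\Gamma\setminus K$ by the angle condition, and here equality
forces $\alpha\perp K$. Since $g$ maps $K$ isometrically into $\Gamma$, we likewise
have $(g\rho,\alpha)\leq0$ for all $\alpha\in\Gamma$.

The set $\Phi_+(K)$ is infinite. Otherwise its sum $v\in\cone\Gamma$ would satisfy
$s_\alpha v=v-2\alpha$, that is $(v,\alpha)=1$, for all $\alpha\in K$, giving
$(\rho,v)>0$. So $g$ keeps infinitely many positive roots positive. By
\ref{facts}(iii), $-g\notin W$, and thus $g\in W$.

We now use induction on $l(g)$. If $g\neq1$, choose $\alpha\in\Gamma$ with
$l(gs_\alpha)<l(g)$. Then $g\alpha$ is negative, so $\alpha\notin K$ and
$(\rho,\alpha)=(g\rho,g\alpha)\geq0$. Hence $\alpha\perp K$, and $g$ agrees on $K$
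with the shorter element $gs_\alpha$.
\end{proof}

\subsection{}\label{types}
Suppose that $S$ is infinite and the form is positive definite, so that there are no
large subsets. A positive definite connected Coxeter graph with $n>8$ vertices is
$A_n$, $B_n$ or $D_n$ \cite[2.7]{Hum}. Any root basis is a directed union of such
graphs, and so has type $A_{\infty,\infty}$, $A_\infty$, $B_\infty$ or $D_\infty$
(cf.\ \cite[Proposition 1]{Nu}). Its type determines its Gram matrix. Take
orthogonal vectors $e_i$ $(i\in\Z)$ with $(e_i,e_i)=\frac12$, and put
$\alpha_i=e_{i+1}-e_i$. The four types are realized by
\begin{align*}
A_{\infty,\infty}&\colon\ \set{\alpha_i\mid i\in\Z},&
B_\infty&\colon\ \set{\sqrt2\,e_1}\cup\set{\alpha_i\mid i\geq1},\\
A_\infty&\colon\ \set{\alpha_i\mid i\geq1},&
D_\infty&\colon\ \set{e_1+e_2}\cup\set{\alpha_i\mid i\geq1}.
\end{align*}
We identify $\Pi$ with one of these sets. The reflection in $\alpha_i$ exchanges
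$e_i$ and $e_{i+1}$. Hence $W$ contains every finitely supported permutation of the
$e_i$ which occur.

\begin{lemma}\label{flexible}
In the situation of \textup{\ref{types}}, every finite subset of $\Pi$ lies in a
finite $K\subseteq\Pi$ such that each map $\phi\colon K\to\Pi$ preserving inner
products is the restriction of an element of $G$.
\end{lemma}

\begin{proof}
Such a map $\phi$ is an embedding of labelled graphs. In types $A_\infty$ and
$A_{\infty,\infty}$, take $K=\set{\alpha_a,\dots,\alpha_b}$. Then $\phi$ is given by
$\alpha_i\mapsto\alpha_{c+i}$ or by $\alpha_i\mapsto\alpha_{c-i}$ for some $c$.
Accordingly, choose $w\in W$ with $we_i=e_{c+i}$, or with $we_i=e_{c+1-i}$, for
$a\leq i\leq b+1$. Then $\phi$ is the restriction of $w$ or of $-w$, respectively.

In type $B_\infty$, take $K=\set{\sqrt2\,e_1,\alpha_1,\dots,\alpha_n}$ with $n\geq2$.
Then $\phi$ preserves the only edge with label $4$, and must be the inclusion.

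In type $D_\infty$, take $K=\set{e_1+e_2,\alpha_1,\dots,\alpha_n}$ with $n\geq4$.
Then $\phi$ fixes the branch vertex and the long arm pointwise. So it is the
inclusion, or it exchanges the two leaves $e_2\pm e_1$. The exchange is induced by
negating $e_1$ and $e_{n+2}$, which is the product of the reflections in the roots
$e_{n+2}\pm e_1$.
\end{proof}

\begin{proposition}\label{global}
Let $\Delta$ be a root basis. Assume that the types of $\Pi$ and $\Delta$ are not
$A_\infty$ and $A_{\infty,\infty}$ in some order. Then there is a linear isometry
$\tau$ of $V$ with $\tau\Pi=\Delta$ which agrees on each finite subset of $V$ with
some element of $G$.
\end{proposition}

\begin{proof}
For finite $S$ this is \ref{local}, so let $S$ be infinite.

Suppose first that the form is not positive definite. Then every finite subset of a
root basis lies in a large one. For each large $K\subseteq\Pi$, use \ref{local} to
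choose $g_K\in G$ with $g_KK\subseteq\Delta$. If $K\subseteq K'$ are large, then
$g_{K'}g_K^{-1}$ maps the large subset $g_KK$ of $\Delta$ into $\Delta$, so $g_{K'}$
and $g_K$ agree on $K$ by \ref{rigid}. There is therefore a linear map
$\tau\colon V\to V$ agreeing with $g_K$ on $\R K$ for every large $K\subseteq\Pi$. It
preserves the form, and $\tau\Pi\subseteq\Delta$. If $L\subseteq\Delta$ is large,
choose $g\in G$ with $K:=gL\subseteq\Pi$. Then $K$ is large, and $g_Kg$ fixes $L$
pointwise by \ref{rigid}, so $L=\tau K$. Hence $\tau\Pi=\Delta$.

Suppose now that the form is positive definite. By \ref{local}, $\Delta$ has an edge
labelled $4$ iff $\Pi$ does, and likewise for a branch vertex. By \ref{types} and our
assumption, $\Pi$ and $\Delta$ have the same type. Let $\tau$ be any linear isometry
with $\tau\Pi=\Delta$. For $K$ as in \ref{flexible}, there is $g\in G$ with
$g\tau K\subseteq\Pi$, by \ref{local}. So $g\tau$, and with it $\tau$, agrees on
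$\R K$ with an element of $G$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{compare} gives (e). It also shows that $\Pi'$ is a root basis with
$\Psi_+=\Phi_+(\Pi')$, so that $(W,S')$ is a Coxeter system with graph $\Pi'$ by
\ref{facts}.

If $K\subseteq\Pi'$ is finite, \ref{local} gives $g=\pm w$ with $w\in W$ and
$gK\subseteq\Pi$. Then $wW_Kw^{-1}=W_{gK}$ is a finite rank standard parabolic
subgroup of $(W,S)$. The same argument applies with $\Pi$ and $\Pi'$ exchanged, and
(a) follows.

Part (b) follows from \ref{global}, since $\tau$ restricts to an isomorphism of
Coxeter graphs $\Pi\to\Pi'$.

The graphs $A_\infty$ and $A_{\infty,\infty}$ are not isomorphic, so \ref{global}
applies to $\Delta=\Pi'$ under the hypothesis of (c). There is a sign $\epsilon$ such
that $\sigma:=\epsilon\tau$ agrees on every finite set with an element of $W$. For if
this failed for $\tau$ on one finite set and for $-\tau$ on another, $\tau$ would
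agree with no element of $G$ on their union. Since $\tau$ is an isometry,
\[
\tau\Phi=\tau(W_\Pi\Pi)=W_{\Pi'}\Pi'=\Phi .
\]
Thus $\sigma$ permutes $\Phi$, and we have $\Pi'=\epsilon\sigma(\Pi)$ and
$\Psi_+=\epsilon\sigma(\Phi_+)$. If $W'=W_X$ for a finite set $X$ of roots, choose
$w\in W$ agreeing with $\sigma$ on $X$. By \eqref{span}, $w$ agrees with $\sigma$ on
every root $\alpha$ with $s_\alpha\in W'$. This proves (c).

For (d), taking $W'=W$ in (c) shows that $\sigma\in W$. If $W$ is finite, its longest
element maps $\Pi$ to $-\Pi$, so one can arrange that $\epsilon=1$. Suppose that
$\epsilon w\Phi_+=\epsilon'w'\Phi_+$ with $w,w'\in W$, so that
$w^{-1}w'\Phi_+=\epsilon\epsilon'\Phi_+$. Then $\epsilon=\epsilon'$: for finite $W$
this is the normalization, and for infinite $W$ it follows from \ref{facts}(iii)
because $\Phi_+$ is infinite. Hence $l(w^{-1}w')=0$ and $w=w'$. \qed

\appendix
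\section{Non-standard root systems of finite rank}\label{app}

\subsection{}\label{datum}
The averaging argument needs neither an invariant form nor linear independence. Let
$V$ now be any real vector space, $W$ a subgroup of $\mathrm{GL}(V)$ and $\Phi$ a
subset of $V$. Consider finite sets $\Gamma\subseteq\Phi$, equipped with linear forms
$\alpha^\vee$ for $\alpha\in\Gamma$, such that:
\begin{conds}
\item $\alpha^\vee(\alpha)=2$, and the maps
$s_\alpha\colon v\mapsto v-\alpha^\vee(v)\alpha$ generate $W$;
\item for $\alpha\neq\beta$ one has $\alpha^\vee(\beta)\leq0$, with equality iff
$\beta^\vee(\alpha)=0$, and the graph on $\Gamma$ whose edges are the pairs with
$\alpha^\vee(\beta)<0$ is connected;
\item $\Gamma$ is positively independent and
$\Phi=W\Gamma\subseteq\cone\Gamma\cup-\cone\Gamma$.
\end{conds}
The root bases of the irreducible finite rank root data of \cite[Section 2]{Dy} have
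these properties by definition, whether or not the data are symmetrizable or reduced.
So the following result includes \cite[Theorem 3.3]{Dy}.

\begin{proposition}
If $\Gamma$ and $\Delta$ both satisfy \textup{\ref{datum}(i)--(iii)}, there is
$g\in\pm W$ such that the elements of $g\Delta$ and of $\Gamma$ span the same rays.
\end{proposition}

\begin{proof}
We may assume that $V=\R\Phi$, which is finite-dimensional. Let $\alpha\in\Gamma$. If
a non-negative combination of $\Gamma\setminus\set\alpha$ equals $c\alpha$, applying
$\alpha^\vee$ gives $c\leq0$, and the combination is trivial by positive
independence. Consequently, if $u,v\in\cone\Gamma$ and $u+v\in\R\alpha$, then
$u,v\in\R\alpha$. This shows that the extreme rays of $\cone\Gamma$ are those spanned
by the elements of $\Gamma$. Since $\gamma-s_\alpha\gamma\in\R\alpha$, it also shows
that $s_\alpha$ permutes the rays spanned by the roots
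$\gamma\in\Phi_+(\Gamma)\setminus\R\alpha$. The same holds for $\Delta$. So each
element of $W$ changes the sign, with respect to $\Delta$, of only finitely many rays
of roots.

With $M=2\,\Id+\sum_{\alpha\in\Gamma}s_\alpha$, we have
$M\beta=|\Gamma|\beta-\sum_{\alpha\neq\beta}\alpha^\vee(\beta)\alpha$ for
$\beta\in\Gamma$. The matrix of these coefficients is non-negative and has a power
with positive entries. Applying the Perron--Frobenius theorem in $\R^\Gamma$ and
mapping to $V$ gives \eqref{limit} for $J=\Gamma$, with a vector $\rho_\Gamma$ which
is non-zero by positive independence. As $\cone\Delta$ is a closed convex cone
containing no line, some linear form $f$ is non-negative on it and has
$f(\rho_\Gamma)\neq0$.

Use this $f$ in the proof of \ref{average}, and count rays in place of roots, both
there and in the first paragraph of the proof of \ref{local}. This gives $g\in\pm W$
with $\Gamma\subseteq\cone(g\Delta)$. Then
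$\Phi_+(\Gamma)\subseteq\Phi_+(g\Delta)$, and equality holds since each side contains
exactly one root of each pair $\pm\gamma$. So $\cone\Gamma=\cone(g\Delta)$, and the
result follows by comparing extreme rays.
\end{proof}

\end{document}
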